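# A Short Proof of the Convergence of the Method of Reflections for Poisson and Stokes Equations in Perforated Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Höfer and Velázquez proved that the Method of Reflections for the Dirichlet problem outside a family of balls converges when the capacity density is small, and that a modified method converges when it is merely bounded. We give a short proof of their convergence theorems for the screened Poisson, the Poisson and the Stokes equations. It rests on one inequality for a logarithmic cutoff around a single ball. No fundamental solution is used, and no interaction between two balls is estimated.

## 1 Introduction

Let $B_i=B_{r_i}(x_i)$, $i\in I$, be finitely or countably many balls in $\mathbb R^3$ with disjoint closures, called particles, and let $K=\bigcup_i\overline{B_i}$. We are concerned with the Dirichlet problems

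$$-\Delta u+\xi^{-2}u=f\ \text{ in }\mathbb R^3\setminus K,\qquad u=0\ \text{ in }K,\tag{1.1}$$

$$-\Delta u=f\ \text{ in }\mathbb R^3\setminus K,\qquad u=0\ \text{ in }K,\tag{1.2}$$

$$-\Delta u+\nabla p=f,\quad \operatorname{div}u=0\ \text{ in }\mathbb R^3\setminus K,\qquad u=0\ \text{ in }K,\tag{1.3}$$

where $\xi>0$. The main results of Höfer and Velázquez [HV18] state that these problems are solved by the Method of Reflections or by a suitable modification of it. Our aim is a simpler proof of these results, namely Theorems 1.1, 1.2, 1.3 and 1.6 of that paper in the numbering of the arXiv version. We do not revisit their application to classical homogenization limits.

### 1.1 The Method of Reflections

The method goes back to Smoluchowski [Smo11]. One starts from the solution $\Phi_0$ of the equation in the whole space. For a function $v$, let $Q_iv$ be the function of finite energy that equals $v$ in $B_i$ and solves the homogeneous equation outside $B_i$. Each particle first cancels $\Phi_0$, and afterwards cancels the most recent corrections of the other particles:

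$$\Phi_{1,i}=-Q_i\Phi_0,\qquad \Phi_{k+1,i}=-Q_i\sum_{j\ne i}\Phi_{k,j},\qquad \Phi_k=\sum_i\Phi_{k,i}\qquad(k\ge1).\tag{1.4}$$

The question is whether $\sum_k\Phi_k$ converges to $u$. Early convergence results are due to Luke [Luk89], for a sequential variant with sedimentation boundary conditions, and to Traytak [Tra06], for Dirichlet conditions. See [LLS21] for an account of the method and its variants.

The criteria of [HV18] are formulated in terms of the capacity density

$$\mu_0:=\sup_i r_id_i^{-3},\qquad\text{where } d_i:=\inf_{j\neq i}|x_i-x_j|.$$

(The introduction of [HV18] prints an infimum in the definition of $\mu_0$. The standing hypothesis there, Condition 2.1, is the upper bound used here.) The conditions on the particles are listed at the start of Section 2.

### 1.2 Main Results for the Screened Poisson Equation

In the next two theorems, $f\in H^{-1}(\mathbb R^3)$ is arbitrary and $u$ is the unique weak solution of (1.1).

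**Theorem 1.1.** *For all $\alpha>0$ and $\varepsilon\in(0,1)$ there is $C_0=C_0(\alpha,\varepsilon)>0$ with the following property. If $r_i\le\alpha\xi$ for all $i$ and $\mu_0\le C_0\xi^{-2}$, then the functions $\Phi_k$ are well defined and*

$$\Big\|\sum_{k=0}^N\Phi_k-u\Big\|_{H^1(\mathbb R^3)}\le\max\{1,\xi^2\}\,\varepsilon^N\|f\|_{H^{-1}(\mathbb R^3)}.$$

For larger densities, the same series can be summed with weights.

**Theorem 1.2.** *Assume Condition 2.2 with constant $\kappa$, and let $\mu_0\le C_*\xi^{-2}$ for some $C_*<\infty$. Then the functions $\Phi_k$ are well defined. There are numbers $q(k,N)$, $0\le k\le N$, and $\varepsilon<1$, depending only on $\kappa$ and $C_*$, such that $\lim_{N\to\infty}q(k,N)=1$ for every $k$ and*

$$\Big\|\sum_{k=0}^Nq(k,N)\Phi_k-u\Big\|_{H^1(\mathbb R^3)}\le\max\{1,\xi^2\}\,\varepsilon^N\|f\|_{H^{-1}(\mathbb R^3)}.$$

These statements contain [HV18, Theorems 1.1 and 1.2] and are slightly stronger. In the first, the rate $\varepsilon$ can be prescribed. The second does not need the hypothesis $r_i\le\alpha\xi$.

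### 1.3 Main Results for the Poisson and Stokes Equations

Let $\dot H^1(\mathbb R^3)=\{v\in L^6:\nabla v\in L^2\}$, with dual space $\dot H^{-1}(\mathbb R^3)$. Without screening, distant particles have to be damped.

**Theorem 1.3.** *Let $f\in\dot H^{-1}(\mathbb R^3)$ and let $u$ be the weak solution of (1.2).*

*(i) Under Conditions 2.1 and 2.2 there is $\gamma_0=\gamma_0(\mu_0,\kappa)>0$ such that, for $0<\gamma<\gamma_0$,*

$$\Big(1-\gamma\sum_ie^{-|x_i|}Q_i\Big)^N\Phi_0\to u\quad\text{in }\dot H^1(\mathbb R^3)\text{ as }N\to\infty.$$

*(ii) There is a universal constant $c_0>0$ such that, if $|x_i|\le\rho$ for all $i$ and $\mu_0\rho^2\le c_0$, then $\sum_k\Phi_k$ converges to $u$ in $\dot H^1(\mathbb R^3)$.*

**Theorem 1.4.** *Both assertions of Theorem 1.3 hold for the Stokes problem (1.3) with $f\in\dot H^{-1}(\mathbb R^3;\mathbb R^3)$.*

Part (i) gives [HV18, Theorems 1.3 and 1.6]. Part (ii) is the statement on bounded regions in the abstract of that paper.

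### 1.4 The Main Idea of the Proof

We keep the framework of [HV18]: the $Q_i$ are orthogonal projections, and the partial sums of the series are $(1-L)^N\Phi_0$ with $L=\sum_iQ_i$. The difficulty is to bound $L$ from above, and for Theorem 1.1 the bound must be smaller than $2$.

In [HV18] this is done by expanding $\|Lv\|^2$ into pair interactions. These are estimated through pointwise bounds on the fundamental solution and its derivatives, and the sum over pairs is compared with an integral. The argument then has to be adapted to each equation.

We use instead the quadratic form $(Lv,v)=\sum_i\|Q_iv\|^2$, which contains no pairs. Since $Q_iv$ is the extension of $v|_{B_i}$ of least energy, $\|Q_iv\|\le\|\eta_iv\|$ for any cutoff $\eta_i$ around $B_i$. A standard cutoff loses a fixed factor in this comparison. At small capacity density, however, there is room for a logarithmic cutoff, which loses a factor arbitrarily close to $1$. The same inequality also bounds $L$ from below.

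Local bounds for $L$ have been used before. Höfer [Höf21] obtained one for force-free rigid particles, where no capacity term occurs. Park [Par26, Section 4] treats $n<\infty$ Dirichlet holes by cutoffs in disjoint balls. His upper bound is of order $n^{2/3}$ for fixed relative separation, so it does not give the theorems above. The two-sided estimate follows the pattern of additive Schwarz theory [TW05], and the gluing argument for its lower half is taken from [HV18, Section 2.3].

Logarithmic cutoffs are a classical device. Inequalities like Lemma 2.5 below, but with an unspecified constant in front of the gradient, are also standard in perforated domains; one appears in [HV18, Section 5.1]. The point of this paper is that this constant can be made small, and that the inequality then replaces the whole analysis of interactions.

### 1.5 Plan of the Paper

Section 2 contains the cutoff inequality and the proofs of Theorems 1.1 and 1.2. In Section 3 we combine it with Hardy's inequality to prove Theorem 1.3. In Section 4 we correct the divergence created by the cutoff, which gives Theorem 1.4. No result of [HV18] is assumed.

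## 2 The Screened Poisson Equation

The theorems are trivial for one particle, so we assume that there are at least two. The balls

$$D_i:=B_{d_i/2}(x_i)$$

are pairwise disjoint, because $d_i/2+d_j/2\le|x_i-x_j|$. We use the following conditions.

**Condition 2.1.** $\mu_0<\infty$.

**Condition 2.2.** There is $\kappa>1$ such that $\kappa r_i\le d_i/2$ for all $i$.

It will be important that $\kappa$ is allowed to be large.

### 2.1 Preliminaries of Functional Analysis

This subsection and the next apply to all three problems. For (1.1), let $H=H^1(\mathbb R^3)$ with

$$\|v\|^2=\int_{\mathbb R^3}|\nabla v|^2+\xi^{-2}|v|^2 .$$

For (1.2), let $H=\dot H^1(\mathbb R^3)$. For (1.3), let $H$ consist of the divergence free fields in $\dot H^1(\mathbb R^3;\mathbb R^3)$. In these two cases $\|v\|=\|\nabla v\|_{L^2}$. We write $(\cdot,\cdot)$ for the scalar product of $H$ and set

$$V_i=\{v\in H:v=0\text{ a.e. in }B_i\},\qquad V=\bigcap_iV_i .$$

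Let $P$ be the orthogonal projection onto $V$.

The whole space solution $\Phi_0\in H$ is defined by $(\Phi_0,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in H$. A weak solution of the Dirichlet problem is a function $u\in V$ with $(u,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in V$. As usual, the pressure in (1.3) drops out of this formulation. Thus the weak solution exists, is unique, and equals $P\Phi_0$.

In the same way, $Q_iv$ is defined by $v-Q_iv\in V_i$ and $Q_iv\perp V_i$. Hence $Q_i$ is the orthogonal projection onto $V_i^\perp$. For $v,z\in H$ we have

$$\|Q_iv\|\le\|z\|\quad\text{if }z=v\text{ in }B_i,\tag{2.1}$$

$$\|v\|\le\|z\|\quad\text{if }z=v\text{ in }K\text{ and }v\in V^\perp,\tag{2.2}$$

since $Q_iv=Q_iz$ in the first case and $v=(1-P)z$ in the second.

**Lemma 2.3.** *Let $w_i>0$ and suppose that $\sum_iw_i\|Q_iv\|^2\le\Lambda\|v\|^2$ for all $v\in H$. Then $Sv=\sum_iw_iQ_iv$ converges unconditionally, and $S$ is self-adjoint with $0\le S\le\Lambda$ and $\ker S=V$. If $0<\gamma<2/\Lambda$, then $(1-\gamma S)^Nv\to Pv$ for all $v\in H$.*

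*Proof.* The operator $T\colon H\to\ell^2(I;H)$, $Tv=(\sqrt{w_i}\,Q_iv)_i$, satisfies $\|T\|^2\le\Lambda$ and $\ker T=V$. Its adjoint maps $(z_i)_i$ to $\sum_i\sqrt{w_i}\,Q_iz_i$. This is clear for finitely supported families and follows by continuity, with unconditional convergence, for all others. Hence $S=T^*T$, which gives the first assertions. The last one follows from the spectral theorem, because $(1-\gamma\lambda)^N$ converges boundedly on $[0,\Lambda]$ to the indicator function of $\{0\}$. ∎

### 2.2 The Method of Reflections in Terms of Projections

Suppose that Lemma 2.3 applies with $w_i=1$, and write $L=\sum_iQ_i$. We claim that all sums in (1.4) converge and that

$$\Psi_N:=\sum_{k=0}^N\Phi_k=(1-L)^N\Phi_0.\tag{2.3}$$

The identity $\Phi_{k,i}=-Q_i\Psi_{k-1}$ holds for $k=1$. If it holds for some $k$, then the sum defining $\Phi_k$ converges to $-L\Psi_{k-1}$, so that $\Psi_k=(1-L)\Psi_{k-1}$. Moreover,

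$$\Phi_{k+1,i}=-Q_i(\Phi_k-\Phi_{k,i})=-Q_i\Phi_k-Q_i\Psi_{k-1}=-Q_i\Psi_k .$$

The claim follows by induction.

### 2.3 Estimates for the Operator $L$

For the rest of Section 2 we consider problem (1.1). Set

$$a_\kappa=\frac{2}{\log\kappa},\qquad b_\kappa=\frac{64\,\kappa}{(\log\kappa)^2}.$$

**Proposition 2.4.** *Assume Condition 2.2 and $\mu_0\le C_*\xi^{-2}$. Let $\Lambda=\big(1+\sqrt{a_\kappa+b_\kappa C_*}\big)^2$. Then $L$ is well defined, $\ker L=V$, and*

$$\Lambda^{-1}\|v\|^2\le(Lv,v)\le\Lambda\|v\|^2\qquad\text{for all }v\in V^\perp .$$

Both bounds come from the next lemma. Let $\eta_i$ be the Lipschitz function that equals $1$ in $B_i$, vanishes outside $B_{\kappa r_i}(x_i)\subset D_i$, and in between is given by

$$\eta_i(x)=\frac1{\log\kappa}\,\log\frac{\kappa r_i}{|x-x_i|}.$$

**Lemma 2.5.** *Under Condition 2.2, every scalar or vector valued $v\in H^1(D_i)$ satisfies*

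$$\int_{D_i}|v|^2|\nabla\eta_i|^2\le a_\kappa\int_{D_i}|\nabla v|^2+b_\kappa\frac{r_i}{d_i^3}\int_{D_i}|v|^2 .$$

*Proof.* By density we may assume $v\in C^1(\overline{D_i})$. Write $r=r_i$ and $R=d_i/2$. For a fixed direction $\omega\in S^2$, put

$$g(s)=v(x_i+s\omega),\qquad E=\int_0^R|g'|^2s^2\,ds,\qquad F=\int_0^R|g|^2s^2\,ds .$$

Since $\int_{R/2}^Rs^2\,ds\ge R^3/4$, there is $\sigma\in[R/2,R]$ with $|g(\sigma)|^2\le4R^{-3}F$. For $0<s\le R$ we have $0<1/\sigma\le2/s$, so the Cauchy–Schwarz inequality gives

$$|g(s)-g(\sigma)|^2\le\Big|\frac1s-\frac1\sigma\Big|\,E\le\frac Es .$$

Therefore $|g(s)|^2\le 2E/s+8R^{-3}F$, and

$$\int_r^{\kappa r}|g(s)|^2\,ds\le2E\log\kappa+64\,\kappa\,r\,d_i^{-3}F.$$

On the shell $r<s<\kappa r$ we have $|\nabla\eta_i|^2s^2=(\log\kappa)^{-2}$, and $\nabla\eta_i=0$ elsewhere. The assertion follows on dividing by $(\log\kappa)^2$ and integrating over $\omega$. ∎

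*Proof of Proposition 2.4.* Let $\|v\|_{D_i}^2=\int_{D_i}|\nabla v|^2+\xi^{-2}|v|^2$. By the product rule, $0\le\eta_i\le1$ and Lemma 2.5,

$$\|\eta_iv\|\le\|v\|_{D_i}+\|v\nabla\eta_i\|_{L^2}\le\sqrt\Lambda\,\|v\|_{D_i}\qquad\text{for all }v\in H.\tag{2.4}$$

Since $\eta_iv=v$ in $B_i$ and the $D_i$ are disjoint, (2.1) and (2.4) yield

$$\sum_i\|Q_iv\|^2\le\sum_i\|\eta_iv\|^2\le\Lambda\|v\|^2 .$$

Thus Lemma 2.3 applies with $w_i=1$, and only the lower bound remains.

Let $v\in V^\perp$. The functions $\eta_iQ_iv$ vanish outside the disjoint balls $D_i$, so they are orthogonal. Their norms are square summable by (2.4) and the last estimate. Their sum equals $v$ in $K$. Hence, by (2.2) and (2.4),

$$\|v\|^2\le\Big\|\sum_i\eta_iQ_iv\Big\|^2=\sum_i\|\eta_iQ_iv\|^2\le\Lambda\sum_i\|Q_iv\|^2=\Lambda\,(Lv,v).\qquad∎$$

We record the resulting error estimate. Since $Lu=0$,

$$(1-\gamma L)^N\Phi_0-u=(1-\gamma L)^N(1-P)\Phi_0 .$$

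The self-adjoint operator $L$ preserves $V^\perp$, and its spectrum there lies in $[\Lambda^{-1},\Lambda]$. Furthermore, $\|v\|_{H^1}\le\max\{1,\xi\}\|v\|$ for all $v\in H$, and so $\|\Phi_0\|\le\max\{1,\xi\}\|f\|_{H^{-1}}$. Under the hypotheses of the proposition we obtain, for every $\gamma>0$,

$$\|(1-\gamma L)^N\Phi_0-u\|_{H^1}\le\max\{1,\xi^2\}\Big(\max_{\Lambda^{-1}\le\lambda\le\Lambda}|1-\gamma\lambda|\Big)^N\|f\|_{H^{-1}}.\tag{2.5}$$

*Proof of Theorem 1.1.* Since $a_\kappa\to0$ as $\kappa\to\infty$, we can choose first $\kappa=\kappa(\varepsilon)$ large and then $C_0=C_0(\alpha,\varepsilon)$ small such that

$$\Lambda:=\big(1+\sqrt{a_\kappa+b_\kappa C_0}\big)^2\le1+\varepsilon\qquad\text{and}\qquad\alpha^2C_0\le(2\kappa)^{-3}.$$

Condition 2.2 holds with this $\kappa$, because

$$(r_i/d_i)^3\le\mu_0r_i^2\le\alpha^2C_0\le(2\kappa)^{-3}.$$

So Proposition 2.4 applies with $C_*=C_0$. On $[\Lambda^{-1},\Lambda]$ we have $|1-\lambda|\le\Lambda-1\le\varepsilon$. The theorem follows from (2.3) and (2.5) with $\gamma=1$. ∎

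### 2.4 The Modified Method as a Summation Method

Replacing $L$ by $\gamma L$ amounts to Euler summation of the series. This relation between relaxation and summation is classical, see [Nie67].

*Proof of Theorem 1.2.* Take $\Lambda=\Lambda(\kappa,C_*)>1$ from Proposition 2.4, let $\gamma=1/\Lambda$, and define

$$p_{n,N}=\binom Nn\gamma^n(1-\gamma)^{N-n},\qquad q(k,N)=\sum_{n=k}^Np_{n,N}.$$

For fixed $k$, we have $1-q(k,N)=\sum_{n<k}p_{n,N}\to0$ as $N\to\infty$. Since $1-\gamma L=(1-\gamma)+\gamma(1-L)$, the binomial theorem and (2.3) give

$$(1-\gamma L)^N\Phi_0=\sum_{n=0}^Np_{n,N}\Psi_n=\sum_{k=0}^Nq(k,N)\Phi_k .$$

Now (2.5) is the desired estimate, with $\varepsilon=1-\Lambda^{-2}$. ∎

## 3 The Poisson Equation

Let $H=\dot H^1(\mathbb R^3)$ and assume Condition 2.2. By (2.1) with $z=\eta_iv$,

$$\|Q_iv\|\le\|\nabla v\|_{L^2(D_i)}+\beta\,\big\||v|\,|\nabla\eta_i|\big\|_{L^2}\qquad\text{for all }v\in H,\tag{3.1}$$

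where $\beta=1$. We keep the letter $\beta$ so that this section can be reused for the Stokes equations.

The norm of $H$ no longer controls the last term in Lemma 2.5. As a substitute we use Hardy's inequality,

$$\int_{\mathbb R^3}\frac{|v|^2}{|x|^2}\le4\int_{\mathbb R^3}|\nabla v|^2\qquad\text{for all }v\in\dot H^1(\mathbb R^3).$$

**Lemma 3.1.** *Let $0<w_i\le1$ and suppose that $w_ir_id_i^{-3}(|x_i|+d_i/2)^2\le M$ for all $i$. Then*

$$\sum_iw_i\|Q_iv\|^2\le\big(1+\beta\sqrt{a_\kappa+4b_\kappa M}\big)^2\|v\|^2\qquad\text{for all }v\in H.$$

*Proof.* For $x\in D_i$ we have $w_ir_id_i^{-3}\le M|x|^{-2}$. Lemma 2.5, summed over the disjoint balls $D_i$, therefore gives

$$\sum_iw_i\int|v|^2|\nabla\eta_i|^2\le a_\kappa\|v\|^2+b_\kappa M\int_{\mathbb R^3}\frac{|v|^2}{|x|^2}\le(a_\kappa+4b_\kappa M)\|v\|^2 .$$

Also $\sum_iw_i\|\nabla v\|_{L^2(D_i)}^2\le\|v\|^2$. We conclude by (3.1) and the triangle inequality in $\ell^2(I)$. ∎

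*Proof of Theorem 1.3.* (i) Let $w_i=e^{-|x_i|}$. Since $t^2e^{-t}\le1$ for $t\ge0$ and $r_i\le d_i$,

$$w_i\frac{r_i}{d_i^3}\Big(|x_i|+\frac{d_i}2\Big)^2\le2\mu_0|x_i|^2e^{-|x_i|}+\frac{r_i}{2d_i}\le2\mu_0+1 .$$

By Lemma 3.1, the hypothesis of Lemma 2.3 holds with a constant $\Lambda$ depending only on $\mu_0$ and $\kappa$. The assertion follows with $\gamma_0=2/\Lambda$.

(ii) Choose first $\kappa$ large and then $c_0$ small such that

$$\Lambda:=\big(1+\beta\sqrt{a_\kappa+16\,b_\kappa c_0}\big)^2<2\qquad\text{and}\qquad4c_0\le(2\kappa)^{-1}.$$

As $d_i\le2\rho$, we have $r_i/d_i\le\mu_0d_i^2\le4c_0$, so Condition 2.2 holds with this $\kappa$. As $|x_i|+d_i/2\le2\rho$, Lemma 3.1 applies with $w_i=1$ and $M=4c_0$. Hence $\gamma=1$ is admissible in Lemma 2.3, and (2.3) finishes the proof. ∎

## 4 Adaptation to Stokes Equations

The only new point is that $\eta_iv$ is not divergence free. We use the classical solvability of the divergence equation in the exterior of one ball [Gal11, Section III.3]:

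> There is a constant $C_{\rm div}$ such that, for every ball $B\subset\mathbb R^3$ and every $h\in L^2(\mathbb R^3)$ vanishing in $B$, some $z\in\dot H^1(\mathbb R^3;\mathbb R^3)$ satisfies $z=0$ in $B$, $\operatorname{div}z=h$ and $\|\nabla z\|_{L^2}\le C_{\rm div}\|h\|_{L^2}$.

By translation and scaling, the constant for the unit ball serves for all balls.

*Proof of Theorem 1.4.* Assume Condition 2.2 and let $v\in H$. The function $h=\operatorname{div}(\eta_iv)=v\cdot\nabla\eta_i$ vanishes in $B_i$. Let $z$ be the corresponding field for $B=B_i$. Then $\eta_iv-z$ belongs to $H$ and equals $v$ in $B_i$. By (2.1),

$$\|Q_iv\|\le\|\nabla(\eta_iv)\|_{L^2}+\|\nabla z\|_{L^2}\le\|\nabla v\|_{L^2(D_i)}+(1+C_{\rm div})\big\||v|\,|\nabla\eta_i|\big\|_{L^2}.$$

This is (3.1) with the universal constant $\beta=1+C_{\rm div}$, which in particular does not depend on $\kappa$. Lemma 2.5 and Hardy's inequality hold for vector fields, so the proofs in Section 3 apply without change. ∎

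## 5 Conclusions

All four convergence theorems follow from Lemma 2.5, which concerns one particle in its own ball $D_i$. The capacity density enters as the coefficient of the zero order term in that lemma. The other particles enter only through the disjointness of the balls $D_i$.

The price of the logarithmic cutoff is a very small value of $C_0$. In particular, the argument does not reproduce the intermediate estimate $\|L\|\le1+C\mu_0\xi^2$ of [HV18], which is linear in the density. That estimate is not part of the convergence theorems and, as shown above, is not needed for them.
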